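# Travelling bands in kinetic equations of Vicsek type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Fokker–Planck, BGK and Boltzmann equations for aligning self-propelled particles have solitary and periodic travelling bands. On large tori, bands carry nonzero mean momentum even below the critical density. For the Fokker–Planck and BGK equations, in every dimension d ≥ 2, we also treat every supercritical density: the homogeneous flock is nonlinearly unstable on large tori, and periodic bands of the same mean density exist.

## 1. Introduction

Let $d\ge2$, and let $\langle\cdot\rangle$ denote the average over $\omega\in\mathbb S^{d-1}$. Put
$$\rho_f=\langle f\rangle,\qquad j_f=\langle\omega f\rangle,\qquad M_J=e^{J\cdot\omega}/\langle e^{J\cdot\omega}\rangle .$$
We study
$$\partial_tf+\omega\cdot\nabla_xf=\mathcal C(f)\tag{1}$$
for three standard alignment operators. Below, $\nabla$ and $\Delta$ act on the sphere.

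**(FP) The kinetic Vicsek equation** [3, 6, 9]:
$$\mathcal C(f)=\Delta f-\nabla\cdot\big(f\,\nabla(\omega\cdot K*j_f)\big).$$
Here $K$ is any compactly supported radial probability measure on $\mathbb R^d$. The local case $K=\delta_0$ is included.

**(BGK) The Vicsek–BGK equation** [16]: $\mathcal C(f)=\rho_fM_{j_f}-f$.

**(B) The Boltzmann equation of Bertin, Droz and Grégoire** [2]. Here $d=2$, $\omega=e^{i\theta}$, and
$$\mathcal C(f)=p_{\sigma_0}*f-f+\big\langle\!\big\langle|\omega'-\omega''|\,p_\sigma(\theta-\arg(\omega'+\omega''))f(\omega')f(\omega'')\big\rangle\!\big\rangle-f\,\big\langle|\omega-\omega'|f(\omega')\big\rangle .$$
The averages are over the primed variables, and $p_\sigma(\theta)=\sum_n e^{-n^2\sigma^2/2}e^{in\theta}$. We assume $\sigma_0,\sigma>0$ and $e^{-\sigma^2/2}>2/3$, which is the condition for a transition to occur.

The isotropic state $f=\rho$ loses stability at $\rho_c=d$ for (FP) and (BGK), and at
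$$\rho_c=\frac{\pi(1-e^{-\sigma_0^2/2})}{4(e^{-\sigma^2/2}-2/3)}$$
for (B). We use the following fact from [9]: the equation $\kappa=\rho\langle\omega_1M_{\kappa e_1}\rangle$ has a solution $\kappa>0$ if and only if $\rho>d$, and this solution is unique. We call the resulting steady state $\rho M_{\kappa e_1}$ of (FP) and (BGK) the *homogeneous flock*.

A *band* is a positive classical solution $f=F(x_1-ct,\omega)$ of (1) with $c\neq0$ and nonconstant density.

### Previous results

Bands have been central to the theory of flocking since Grégoire and Chaté [10] observed them in particle simulations. They have been studied in truncated hydrodynamic equations [2, 5] and in formal amplitude equations [18]. They have also been seen in simulations of kinetic equations [11, 17]. Griette and Motsch [11] found increasingly concentrated bands for the Fokker–Planck model and left the existence of a band profile open. I know of no previous existence proof for any of the three equations.

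The rigorous results concern homogeneous states.

- The spatially homogeneous transition is analysed in [4, 9].
- Bouin and Frouvelle [3] prove nonlinear stability of the isotropic state of local (FP) for all $\rho<d$, on tori and on $\mathbb R^d$.
- Gu and He [12] treat smooth interaction kernels when transport dominates.
- Merino-Aceituno, Schmeiser and Winter [16] prove stability of the isotropic state for (BGK), and of the flock for $\rho$ slightly above $d$, on sufficiently small tori. They raise the question of global attraction.

On the formal side, [2] predicts a long-wave instability of the flock near threshold, and the macroscopic limit in [6] is not hyperbolic. The recent physics preprint [20] studies longitudinal linear stability in mean-field kinetic models.

### New results

**Theorem 1 (solitary bands).** *For each of the three equations and every sufficiently small $\varepsilon>0$, there is a band with speed $c=d^{-1/2}+O(\varepsilon^2)$ and profile*
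$$F(z,\omega)=\rho_c-\varepsilon^2+\tfrac32\varepsilon^2\operatorname{sech}^2\!\Big(\frac{\varepsilon z}{2\sqrt\nu}\Big)(1+\sqrt d\,\omega_1)+O(\varepsilon^3).$$
*The error is measured in $L^2_\omega$, uniformly in $z$, and tends to zero as $|z|\to\infty$. The constant $\nu>0$ is given by (2). For local (FP) it equals $1/(d(d+2))$.*

**Theorem 2 (collective motion below threshold).** *For each of the three equations there are $\delta,L_0>0$ with the following property. For every $L\ge L_0$ and every $\rho\in[\rho_c-\delta,\rho_c]$, there is an $L$-periodic band with mean density $\rho$ and mean momentum at least $\delta$.*

**Theorem 3 (all supercritical densities).** *Consider (FP) or (BGK), and let $\rho>d$ be arbitrary.*

*(a) On every sufficiently large torus $(\mathbb R/L\mathbb Z)^d$, the flock $\rho M_{\kappa e_1}$ is linearly and nonlinearly unstable. More precisely, there is a positive classical solution on $t\le0$, of mean density $\rho$, whose density is nonconstant at $t=0$ and which converges exponentially to the flock as $t\to-\infty$. The convergence holds in $L^\infty$ and in $H^{d+3}_xL^2_\omega$.*

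*(b) There are periodic bands of mean density $\rho$ arbitrarily close to the flock.*

Thus (FP) and (BGK) have bands at **every** mean density $\rho\ge d-\delta$. Theorem 2 shows that the stability theorem of [3] cannot be made global, and that global attraction fails for (BGK) on large tori. Theorem 3(a) shows that a restriction on the size of the torus, as in [16], is necessary at every $\rho>d$.

The bands constructed here have small amplitude. We make no claim about their stability, or about the strongly concentrated structures seen in simulations.

### Method

Kanzler and Schmeiser [14] study a myxobacteria equation without an entropy, using two tools. They diagonalize the linearized collision operator in angular harmonics and expand around the single critical harmonic. They also control spatial modes by $L^2$ hypocoercivity [7]. In [14] the first tool gives a homogeneous bifurcation, and the second gives stability at large noise.

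We use the two together, in a moving frame at the critical density. Hypocoercivity makes the expansion uniform over all spatial frequencies, so no moment closure is needed. The resulting fixed-point argument is in the spirit of Friesecke and Pego [8]. The mechanism behind Theorem 3 is a violation of Whitham's subcharacteristic condition [19]: long density waves on the flock travel faster than any particle.

## 2. Preliminaries

Write $x=x_1$ and $v=\omega_1$. All functions will depend on position only through $x$, and on $\omega$ only through $v$. The equations preserve this class.

Let $\mathcal V$ be the space of functions of $v$ in $H^1(\mathbb S^{d-1})$ for (FP), and in $L^2(\mathbb S^{d-1})$ otherwise. Let $\mathcal V'$ be its dual, and let $\Pi$ project onto spherical harmonics of degree at least two. Fix $s=d+5$, and write $H^s(\mathcal V)$ for the $\mathcal V$-valued Sobolev space on the line or a circle.

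Set $K=\delta_0$ for (BGK) and (B). The function $\hat K(k)=\int\cos(kx_1)\,dK$ is even and entire, and $|\hat K|\le1$ on $\mathbb R$.

For $\rho$ near $\rho_c$, write $\mathcal C(\rho+h)=\mathcal L_\rho h+\mathcal N_\rho(h)$, where $\mathcal L_\rho$ is the linear part.

**Lemma 4.**

*(i) At spatial frequency $k$, the operator $\mathcal L_\rho$ multiplies the harmonic of degree $n$ by a real number $\lambda_n$. We have $\lambda_0=0$ and $\lambda_1=a(\rho\hat K(k)-\rho_c)$ for a constant $a>0$. On $\Pi\mathcal V$, the operator $-\mathcal L_\rho$ is independent of $k$, affine in $\rho$, and uniformly coercive.*

*(ii) The map $\mathcal N_\rho$ is holomorphic from a ball in $H^s(\mathcal V)$ to $H^s(\mathcal V')$, and $\langle\mathcal N_\rho\rangle=0$. There is a bounded quadratic map $Q$ with*
$$\mathcal N_\rho(h)=Q(h)+O(|\rho-\rho_c|\|h\|^2+\|h\|^3).$$
*The bounds are uniform under dilations of $K$. If $Q_0$ denotes $Q$ with $K$ replaced by $\delta_0$, then $\langle vQ_0(\alpha+\beta v)\rangle=a\alpha\beta/d$.*

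*(iii) Every homogeneous steady state that is close to $\rho_c$ and has nonzero momentum has density greater than $\rho_c$.*

*Proof.* (i) For (FP), $a=(d-1)/d$ and $\lambda_n=-n(n+d-2)$ for $n\geq 2$. For (BGK), $a=1/d$ and $\lambda_n=-1$ for $n\ge2$.

For (B), write $f=\sum f_ne^{in\theta}$ and $\hat p_n=e^{-n^2\sigma^2/2}$. As in [2],
$$\mathcal C(f)_n=-(1-e^{-n^2\sigma_0^2/2})f_n+\frac1\pi\sum_q(\hat p_nI_{q-n/2}-I_q)f_qf_{n-q},$$
where
$$I_r=\int_{-\pi}^\pi|\sin(y/2)|\cos(ry)\,dy=\frac{4(1-2r\sin\pi r)}{1-4r^2},\qquad I_{\pm1/2}=2 .$$
Hence
$$\lambda_n=-(1-e^{-n^2\sigma_0^2/2})+\frac\rho\pi(2\hat p_nI_{n/2}-I_0-I_n),$$
and $a=\frac4\pi(\hat p_1-\frac23)$. We have $I_1=-4/3$, $I_{3/2}=-2$, and $|I_{n/2}|\le4/3$ for $n\ge4$. Also $I_0+I_n\ge56/15$ for $n\ge2$. Therefore $\lambda_n\le-16\rho/(15\pi)$ for $n\ge2$.

(ii) For (FP), $\mathcal N_\rho(h)=-(K*\langle vh\rangle)\nabla\cdot(h\nabla v)$. For (B), it is a bounded quadratic map on $L^2_\omega$. For (BGK), it is a convergent power series in $\langle h\rangle$ and $\langle vh\rangle$. The bounds follow because $H^s$ is an algebra.

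For constants $\alpha,\beta$, the function $\langle v\,\mathcal C(\rho_c+\alpha+\beta v)\rangle$ is odd in $\beta$. By (i) it equals $a\alpha\beta/d+O(\beta^3)$, which gives the formula for $Q_0$.

(iii) For (FP) and (BGK), homogeneous steady states satisfy $f=\rho_fM_{j_f}$, so the fact quoted from [9] applies.

For (B), take $\rho=\rho_f$. Coercivity gives $\Pi f=O(f_1^2)$. The equations for $n=2$ and $n=1$ become
$$|\lambda_2|f_2=\tfrac4\pi(\hat p_2+\tfrac13)f_1^2+O(|f_1|^3),\qquad \lambda_1f_1=\tfrac4\pi(\hat p_1-\tfrac25)f_1f_2+O(f_1^4).$$
For small $f_1\ne0$ they force $\lambda_1>0$. ∎

**Lemma 5.** *Let $f_*$ be a smooth positive homogeneous steady state, and let $f=f_*+h$ solve (1) weakly for $t\le t_0$. Suppose that $h$ has sufficiently small norm $\eta$ in $C_b^{d+3}((-\infty,t_0]\times\mathbb R;\mathcal V)$. Then $f$ is a positive classical solution, and $\|h\|_\infty\le C\eta$.*

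*Proof.* For (FP), put $J_f=K*\langle vf\rangle$. Then
$$\Delta h=\partial_th+v\partial_xh+\nabla\cdot\big((J_fh+J_hf_*)\nabla v\big).$$
Elliptic regularity on the sphere turns an $O(\eta)$ bound in $C_b^m(H^i)$ into one in $C_b^{m-1}(H^{i+1})$. After $d+1$ steps we reach $C^2_b(H^{d+2})\subset C_b^2$.

For the other two models, write $\mathcal C(f)=\mathcal C^+(f)-\mathcal C^-(f)f$, where $\mathcal C^+$ is the gain term and $\mathcal C^-$ is the loss rate. Both are $C_b^1$ in $(t,x,\omega)$ and are uniformly within $O(\eta)$ of their positive values at $f_*$. Duhamel's formula from $t=-\infty$ expresses $f$ as an exponentially weighted average of $\mathcal C^+/\mathcal C^-=f_*+O(\eta)$ along characteristics. This proves the bound. Differentiating the formula gives $f\in C^1$. ∎

## 3. A uniform long-wave reduction

Put $c_s=d^{-1/2}$, $\psi=1+\sqrt d\,v$ and $\phi=v^2-1/d$. The function $\phi$ is a harmonic of degree two, with $d\langle\phi^2\rangle=2(d-1)/(d(d+2))$. With $\lambda_2$ evaluated at $\rho_c$, define
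$$\nu=\frac{\rho_c}2\int x_1^2\,dK+\frac{d\langle\phi^2\rangle}{a|\lambda_2|}.\tag{2}$$
For $\mu\in[\frac12,2]$ and $|\gamma|\le1$, we seek solutions of the form
$$f=\rho_g+\varepsilon^2U(y),\quad y=\frac{\varepsilon(x-ct)}{\sqrt\nu},\quad \rho_g=\rho_c-\mu\varepsilon^2,\quad c=c_s+\tfrac12a\sqrt\nu\,\gamma\varepsilon.\tag{3}$$
Let $X=H^s(\mathcal V)$ in the variable $y$, on either $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$. Define
$$\mathcal B_{0,\mu,\gamma}(U)=\frac{\psi}{ac_s}\,(\mu-\partial_y^2-\gamma\partial_y)^{-1}\langle vQ_0(U)\rangle .$$
By Lemma 4(ii), every scalar function $A$ satisfies
$$\mathcal B_{0,\mu,\gamma}(A\psi)=\psi\,(\mu-\partial_y^2-\gamma\partial_y)^{-1}A^2.\tag{4}$$

**Proposition 6.** *Fix a ball in the complexification of $X$. For small $\varepsilon>0$ there are holomorphic maps $\mathcal B_{\varepsilon,\mu,\gamma}$ on this ball with the following properties.*

1. *They preserve real functions, commute with translations, and are jointly continuous in $(U,\mu,\gamma)$.*
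2. *Every real fixed point gives a weak solution (3) of (1).*
3. *$\mathcal B_{\varepsilon,\mu,\gamma}-\mathcal B_{0,\mu,\gamma}$ and its $U$-derivative are $O(\varepsilon)$, uniformly in $(U,\mu,\gamma)$.*

*Proof. Step 1: the linear problem.* Given $H\in\mathcal V'$ with $\langle H\rangle=0$, we solve
$$\big(ik(v-c)-\mathcal L_{\rho_g}\big)h=H\tag{5}$$
with $h=m(1+dcv)+w$ and $w\in\Pi\mathcal V$. This form gives $\langle(v-c)h\rangle=0$, so the degree-zero component of (5) holds. The other components are
$$ik\big[(1/d-c^2)m+\langle\phi w\rangle\big]-c\lambda_1m=\langle vH\rangle,$$
$$\big(ik\Pi(v-c)-\mathcal L_{\rho_g}\big)w=\Pi H-ikdc\,m\phi .$$
The transport term is skew-adjoint. By Lax–Milgram, the operator acting on $w$ has an inverse $R:\Pi\mathcal V'\to\Pi\mathcal V$ that is bounded uniformly in $k\in\mathbb R$. This inverse is symmetric for the bilinear pairing $\langle gh\rangle$.

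Eliminating $w$ gives $h=G(k)H$, where
$$G(k)H=R\Pi H+\frac{\langle(v-ikR\phi)H\rangle}{\Gamma(k)}\,(1+dcv-ikdc\,R\phi),\tag{6}$$
$$\Gamma(k)=-c\lambda_1+ik(1/d-c^2)+dck^2\langle\phi R\phi\rangle .$$

*Step 2: hypocoercivity.* Let $r=|k|\,\|R\phi\|_{\mathcal V}$. Coercivity gives $k^2\operatorname{Re}\langle\phi R\phi\rangle\gtrsim r^2$. The equation defining $R\phi$ gives $1\lesssim(1+|k|)\|R\phi\|_{\mathcal V}$. Since $-\lambda_1\ge a\mu\varepsilon^2$, we obtain
$$\operatorname{Re}\Gamma(k)\gtrsim\varepsilon^2+r^2\gtrsim\varepsilon^2+\frac{k^2}{1+k^2}.\tag{7}$$
In particular $\Gamma\neq0$ and $\varepsilon^2(r+r^2)/|\Gamma|\lesssim\varepsilon$. Thus (6) yields, uniformly in $k$,
$$\varepsilon^2G(k)H=\frac{\varepsilon^2}{\Gamma(k)}\langle vH\rangle\psi+O(\varepsilon\|H\|_{\mathcal V'}).$$

*Step 3: expansion.* The resolvent identity gives $\langle\phi R\phi\rangle=\langle\phi^2\rangle/|\lambda_2|+O(\varepsilon+|k|)$. Hence, for $|k|\le1$,
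$$\Gamma=\Gamma_0+O\big((\varepsilon+|k|)^3\big),\qquad\Gamma_0=ac_s\big(\mu\varepsilon^2+\nu k^2-i\gamma\varepsilon\sqrt\nu\,k\big).$$
By (7), $|\varepsilon^2/\Gamma-\varepsilon^2/\Gamma_0|\lesssim\varepsilon^2/(\varepsilon+|k|)\le\varepsilon$ in this range. For $|k|\ge1$, both quotients are $O(\varepsilon^2)$. Therefore, uniformly in $\xi\in\mathbb R$,
$$\varepsilon^2G(\varepsilon\xi/\sqrt\nu)H=\frac{\langle vH\rangle\,\psi}{ac_s(\mu+\xi^2-i\gamma\xi)}+O(\varepsilon\|H\|_{\mathcal V'})\quad\text{in }\mathcal V.\tag{8}$$

*Step 4: the nonlinear map.* Define $\mathcal B_{\varepsilon,\mu,\gamma}(U)$ by applying the Fourier multiplier on the left of (8) to $\varepsilon^{-4}\mathcal N_{\rho_g}(\varepsilon^2U)$, with $K$ rescaled to the variable $y$.

Property 2 follows from (5). Real functions are preserved because $G(-k)=\overline{G(k)}$. The multipliers are uniformly bounded and, at each frequency, continuous in $(\mu,\gamma)$. Dominated convergence then gives the continuity in property 1.

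By Lemma 4(ii), $\varepsilon^{-4}\mathcal N_{\rho_g}(\varepsilon^2U)=Q(U)+O(\varepsilon^2)$. Since $|\hat K(\varepsilon\xi/\sqrt\nu)-1|\lesssim\varepsilon|\xi|$, we have $Q(U)-Q_0(U)=O(\varepsilon)$ in $H^{s-1}(\mathcal V')$. The limiting multiplier in (8) recovers this lost derivative. This proves property 3 for the maps. Cauchy's estimate on a larger ball proves it for their derivatives. ∎

By Lemma 5, the solutions obtained in this way are positive and classical for small $\varepsilon$. We will also use the formula
$$D\mathcal B_{0,1,0}(A\psi)W=\psi\,(1-\partial_y^2)^{-1}\big(A\,\ell(W)\big),\tag{9}$$
where $\ell(W)=(ac_s)^{-1}\langle v\,DQ_0(\psi)W\rangle$. This is a bounded functional on $\mathcal V$ with $\ell(\psi)=2$.

## 4. Bands near the threshold

### Proof of Theorem 1

Work on $\mathbb R$ with $\mu=1$. The function $A=\frac32\operatorname{sech}^2(y/2)$ solves $A-A''=A^2$, so $A\psi$ is a fixed point of $\mathcal B_{0,1,0}$.

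Let $T=I-D\mathcal B_{0,1,0}(A\psi)$. Since $A$ is a Schwartz function, the operator (9) is compact, and $T$ is Fredholm of index zero. Its kernel consists of the functions $B\psi$ with $B\in H^s$ and $B-B''=2AB$. By constancy of the Wronskian, it is spanned by $A'\psi$.

By (4),
$$Z:=\partial_\gamma\mathcal B_{0,1,\gamma}(A\psi)\big|_{\gamma=0}=\psi(1-\partial_y^2)^{-1}A'.$$
If $TW=Z$, then $W=B\psi$ with $B-B''-2AB=A'$. Testing with $A'$ would give $\int (A')^2=0$. So $Z$ is not in the range of $T$. If $X_1$ is a closed complement of $\ker T$, it follows that $(W,\tau)\mapsto TW-\tau Z$ is an isomorphism from $X_1\times\mathbb R$ to $X$.

For $U=A\psi+W$, Proposition 6 puts the fixed-point equation in the form
$$TW-\gamma Z=S(W,\gamma),$$
where $S$ is continuous and
$$\|S\|\lesssim\varepsilon+\gamma^2+\|W\|^2,\qquad\|D_WS\|\lesssim\varepsilon+|\gamma|+\|W\|.$$
Choose $C_1$ large and then $\varepsilon$ small. For each $|\gamma|\le C_1\varepsilon$, the contraction principle gives a unique solution $(W,\tau)\in X_1\times\mathbb R$ of
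$$TW-\tau Z=S(W,\gamma),\qquad\|W\|+|\tau|\le C_1\varepsilon .$$
It depends continuously on $\gamma$. Thus $\gamma\mapsto\tau$ maps $[-C_1\varepsilon,C_1\varepsilon]$ continuously into itself and has a fixed point.

At this fixed point, $U=A\psi+O(\varepsilon)$ in $X$ and $\gamma=O(\varepsilon)$. Substitution in (3) proves the theorem. ∎

### Proof of Theorem 2

Work on $\mathbb R/2\pi\mathbb Z$, so that the period in $x$ is $2\pi\sqrt\nu/\varepsilon$. A bar denotes the mean in $y$.

Let $T=I-D\mathcal B_{0,1,0}(\psi)$. Define the projection $PW=\frac12\psi\,\ell(W_{\pm1})$, where $W_{\pm1}$ is the part of $W$ with frequencies $\pm1$. By (9), $T$ acts at frequency $n$ as $I-\psi\ell/(1+n^2)$. Since $\ell(\psi)=2$, the operator $T$ vanishes on the range of $P$ and is an automorphism of $\ker P$.

Write $U=(1+\alpha\cos y)\psi+W$ with $PW=0$. For small $\varepsilon\ge0$, and for $(\alpha,\mu-1,\gamma)$ in a fixed small neighbourhood of zero, the contraction principle solves
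$$(I-P)\big(U-\mathcal B_{\varepsilon,\mu,\gamma}(U)\big)=0.$$
The solution $U_\varepsilon(\alpha,\mu,\gamma)$ is continuous, is holomorphic in $\alpha$ on a fixed complex disc, and satisfies $U_\varepsilon=U_0+O(\varepsilon)$. At $\alpha=0$ it is independent of $y$, by uniqueness, and is therefore a true fixed point.

Let $\frac12\alpha\Psi_\varepsilon$ be the coefficient of $e^{iy}\psi$ in $P(U_\varepsilon-\mathcal B_{\varepsilon,\mu,\gamma}(U_\varepsilon))$. This coefficient vanishes at $\alpha=0$. Cauchy's formula therefore shows that $\Psi_\varepsilon$ is continuous and that $\Psi_\varepsilon=\Psi_0+O(\varepsilon)$. For real $\alpha$, a zero of $\Psi_\varepsilon$ gives a solution of (1) with mean density
$$\rho_c+\varepsilon^2\Theta_\varepsilon,\qquad\Theta_\varepsilon=\overline{\langle U_\varepsilon\rangle}-\mu .$$

At $\varepsilon=0$, formula (4) gives $U_0=A\psi$ with $A=\mu+\alpha\cos y+O(\alpha^2)$. The remainder has no frequencies $\pm1$. Hence $\Psi_0=1-2\mu/(1+\mu-i\gamma)+O(\alpha^2)$, and
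$$(1+\mu-i\gamma)\Psi_\varepsilon=1-\mu-i\gamma+O(\alpha^2+\varepsilon).\tag{10}$$
The equation at frequency zero is $\mu\bar A=\overline{A^2}\ge\bar A^2+\alpha^2/2$. Since $0<\bar A\le2$, it follows that
$$\Theta_\varepsilon\le-\alpha^2/4+O(\varepsilon).\tag{11}$$
On the other hand, Lemma 4(iii) gives
$$\Theta_\varepsilon>0\quad\text{when }\alpha=0,\ \varepsilon>0.\tag{12}$$

Fix a small $r>0$, take $\varepsilon\ll r^2$, and let $\vartheta\in[-r^2/8,0]$. On the box
$$|\mu-1|\le r,\qquad|\gamma|\le r,\qquad0\le\alpha\le r,$$
consider the real part of (10), its imaginary part, and $\Theta_\varepsilon-\vartheta$. By (10)–(12), these three functions have opposite strict signs on the three respective pairs of faces. The Poincaré–Miranda theorem gives a common zero, and $\alpha>0$ there.

Cauchy's formula also gives $U_\varepsilon-\bar U_\varepsilon=\alpha(\psi\cos y+O(\alpha+\varepsilon))$, so the density is nonconstant. Since $U_\varepsilon$ is close to $\psi$, the mean momentum is at least $c_s\varepsilon^2/2$.

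We have therefore obtained bands for every period $L'=2\pi\sqrt\nu/\varepsilon\ge L_0$ and every mean density in $[\rho_c-r^2\varepsilon^2/8,\rho_c]$. Every $L\ge L_0$ is an integer multiple of some $L'\in[L_0,2L_0]$. On that interval $\varepsilon$ is bounded below, which gives a uniform $\delta$. ∎

## 5. Instability at every supercritical density

From now on we consider (FP) or (BGK), with $\rho>d$. Put
$$M=M_{\kappa e_1},\qquad E[g]=\langle Mg\rangle,\qquad u=E[v]=\kappa/\rho .$$
Duality, variance and covariance now refer to $E$. Define
$$\mathcal Ag=M^{-1}\nabla\cdot(M\nabla g)\ \text{ for (FP)},\qquad\mathcal Ag=E[g]-g\ \text{ for (BGK)}.$$
In both cases $\mathcal A$ is symmetric, $\mathcal A1=0$, and $-E[\bar g\mathcal Ag]\gtrsim\|g-E[g]\|_{\mathcal V}^2$.

For $f=M(\rho+g)$, equation (1) becomes $\partial_tg=Bg+N(g)$. At frequency $k$, the linear part is
$$B_kg=\mathcal Ag-ikvg-\rho\hat K(k)E[vg]\,\mathcal Av .$$
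As in Lemma 4(ii), $N$ is a convergent sum of bounded multilinear terms of degree at least two, from $H^s(\mathcal V)$ to $H^s(\mathcal V')$. It is local in time, and $E[N(g)]=0$.

**Lemma 7.** *For small $k$, the operator $B_k$ has an eigenvalue*
$$\lambda(k)=-ic_0k+\Lambda k^2+O(k^3),\qquad c_0>1,\quad\Lambda>0 .$$
*Its eigenfunction has nonzero mean.*

*Proof. Step 1: the wave speed.* For smooth $\eta(v)$, the identity $\langle\nabla\cdot(M\eta\nabla v)\rangle=0$ reads
$$E\big[(1-v^2)\eta'+(\kappa(1-v^2)-(d-1)v)\eta\big]=0.$$
Choose $v_0\in(-1,1)$ so that $g_0=v-v_0$ satisfies
$$E[(1-v^2)g_0]=0.\tag{13}$$
Taking $\eta=1$ and then $\eta=g_0$ gives $E[1-v^2]=(d-1)/\rho$ and $E[vg_0]=1/\rho$. Moreover,
$$m:=E[g_0]=\frac{\operatorname{Cov}(v,v^2)}{E[1-v^2]}>0.$$
The covariance is positive because the conditional mean of $v$ given $|v|$ is $|v|\tanh(\kappa|v|)$, which increases strictly with $|v|$.

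Set $c_0=E[vg_0]/m$. Writing $g_0=(1+v)-(1+v_0)$ and using (13), we find
$$0<E[(1-v)g_0^2]=(1+v_0)\,m\,(c_0-1).$$
Thus $c_0>1$. Since $\operatorname{Var}v=\operatorname{Cov}(v,g_0)=1/\rho-um$, we also have
$$1-\rho\operatorname{Var}v=\kappa m.\tag{14}$$

*Step 2: perturbation.* We have $B_0g=\mathcal A(g-\rho E[vg]v)$. Its kernel consists of affine functions of $v$. It contains $g_0$ but not $1$, so it is spanned by $g_0$. Since $E[B_0g]=0$ for all $g$ and $E[g_0]\ne0$, the eigenvalue zero is algebraically simple. It is isolated, because $B_0$ has compact resolvent for (FP) and $B_0+I$ has finite rank for (BGK).

The difference $B_k-B_0$ is bounded on $L^2$ and analytic in $k$. Hence the simple eigenvalue and its eigenfunction continue analytically [15, Ch. VII]. Normalize the eigenfunction by
$$g(k)=g_0+ikg_1+O(k^2),\qquad E[g(k)]=m.$$
Averaging the eigenvalue equation gives $m\lambda(k)=-ikE[vg(k)]$. This is the stated expansion, with $m\Lambda=E[vg_1]$.

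Since $\hat K'(0)=0$, the terms of order $k$ give
$$B_0g_1=q:=(v-c_0)g_0,\qquad E[g_1]=0.$$
In particular $g_1$ is real. Put $\chi=g_1-\rho E[vg_1]v$, so that $\mathcal A\chi=q$. By (14) and (13),
$$\operatorname{Cov}(v,\chi)=\kappa m^2\Lambda,\qquad E[vq]=m(1-c_0^2)<0.\tag{15}$$

*Step 3: the sign.* For (BGK), the equation $\mathcal A\chi=q$ gives $\operatorname{Cov}(v,\chi)=-E[vq]>0$.

For (FP), we have $\mathcal Av=\kappa(1-v^2)-(d-1)v$. So $q+\kappa^{-1}\mathcal Av$ is affine with mean zero, and we can write
$$q+\kappa^{-1}\mathcal Av=-\beta(v-u).$$
Testing with $v$ and with $\chi$ gives
$$\beta\operatorname{Var}v=-E[vq]+\kappa^{-1}E|\nabla v|^2>0,$$
$$\beta\operatorname{Cov}(v,\chi)=E|\nabla\chi|^2-\kappa^{-1}E[vq]>0.$$
Hence $\operatorname{Cov}(v,\chi)>0$ in this case too, and (15) gives $\Lambda>0$. ∎

The next lemma controls the remaining frequencies.

**Lemma 8.** *Let $\eta>0$. For $\operatorname{Re}\lambda\ge0$ and real $k$ with $|\lambda|+|k|\ge\eta$, the operator $S_{\lambda,k}=\lambda+ikv-\mathcal A:\mathcal V\to\mathcal V'$ has an inverse of norm at most $C_\eta$. The function*
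$$\mathcal D(\lambda,k)=1+\rho\hat K(k)E[vS_{\lambda,k}^{-1}\mathcal Av]$$
*is holomorphic near each such point and tends to $1$ as $|\lambda|+|k|\to\infty$. Its zeros in this region are exactly the eigenvalues of $B_k$. Away from them,*
$$\|(\lambda-B_k)^{-1}\|_{\mathcal V'\to\mathcal V}\le C_\eta(1+|\mathcal D|^{-1}).$$

*Proof.* Let $S_{\lambda,k}g=H$ and $g^\perp=g-E[g]$. Testing with $\bar g$ gives $\|g^\perp\|^2\lesssim\|H\|\|g\|$.

The function $\zeta=(\lambda+ikv)/(|\lambda|+|k|)$ lies in a compact set of nonzero affine functions. Testing with $\bar\zeta$ gives
$$(|\lambda|+|k|)\,E[|\zeta|^2g]=E[\bar\zeta(H+\mathcal Ag^\perp)].$$
Hence $|E[g]|\le C_\eta(\|H\|+\|g^\perp\|)$, and so $\|g\|\le C_\eta\|H\|$. The operator $S_{\lambda,k}$ is bounded below and equals its transpose, so it is invertible. Holomorphy follows from a Neumann series.

Now take $H=\mathcal Av$ and let $|\lambda|+|k|\to\infty$. Then $g$ stays bounded in $\mathcal V$, and $\zeta g\to0$ in $\mathcal V'$. Every limit of $\zeta$ is nonzero almost everywhere, so $g\rightharpoonup0$. Thus $\mathcal D\to1$.

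The remaining claims follow from the inversion formula for the rank-one perturbation $\lambda-B_k$ of $S_{\lambda,k}$. ∎

### Proof of Theorem 3(a)

For large $L$ and $k=2\pi/L$, Lemma 7 gives $b_0=\operatorname{Re}\lambda(k)>0$. Let
$$g^{\rm lin}=\operatorname{Re}\big(e^{\lambda(k)t+ikx}g(k)\big).$$
By Lemma 8, the functions $\mathcal D(\cdot,nk)$, $n\in\mathbb Z$, have in total finitely many zeros with real part at least $b_0$. Choose $b\in(b_0,2b_0)$ different from all their real parts. The resolvents of the $B_{nk}$ are then uniformly bounded on the line $\operatorname{Re}\lambda=b$.

Write $\|g\|_b=\|e^{-bt}g\|_{H^s(\mathbb R\times\mathbb R/L\mathbb Z)}$, with values in $\mathcal V$ or $\mathcal V'$ as appropriate. By Plancherel's theorem, $(\partial_t-B)^{-1}$ is bounded for these norms. For small $g,\tilde g$ supported in $t\le1$, we have
$$\|N(g)-N(\tilde g)\|_b\lesssim(\|g\|_{b/2}+\|\tilde g\|_{b/2})\,\|g-\tilde g\|_{b/2}.$$
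To see this, put the weight $e^{-bt/2}$ on two factors of each multilinear term. On $t\le1$, the unweighted norms of the other factors are bounded by their weighted norms.

Let $\vartheta(t)$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. Since $b<2b_0$, we have $\|\vartheta g^{\rm lin}\|_{b/2}<\infty$. Also $\|\vartheta w\|_{b/2}\lesssim\|w\|_b$. For small $\alpha>0$, the contraction principle therefore solves
$$w=(\partial_t-B)^{-1}N\big(\vartheta(\alpha g^{\rm lin}+w)\big),\qquad\|w\|_b\lesssim\alpha^2 .$$
Then $f=M(\rho+\alpha g^{\rm lin}+w)$ solves (1) for $t\le0$.

Sobolev embedding and Lemma 5 show that $f$ is positive and classical, and that $f-\rho M=O(e^{b_0t})$ in the stated norms. Its mean density is conserved and hence equals $\rho$. At $t=0$ its density is $\rho+\alpha m\cos kx+O(\alpha^2)$, which is nonconstant. ∎

## 6. Bands at every supercritical density

We prove Theorem 3(b) by a topological Hopf argument of the kind developed in [1, 13]. It needs no simplicity, transversality or nonresonance assumption.

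*Step 1: choice of a wavenumber.* Let $\mathcal U$ be the set of $k>0$ for which $\mathcal D(\cdot,k)$ has a zero with positive real part. Let $\mathcal Z$ be the set of $k>0$ for which it has a purely imaginary zero. Both sets are bounded by Lemma 8. The set $\mathcal U$ is open by Rouché's theorem and nonempty by Lemma 7. Put $k_*=\sup\mathcal U$.

We claim that $\mathcal Z$ has no accumulation point in $[k_*,\infty)$. Suppose otherwise, and let $k_0$ be the largest one. Then imaginary zeros with $k\ne k_0$ accumulate at some point $(i\tau_0,k_0)$.

By Weierstrass preparation and Puiseux's theorem, the nearby zeros lie on finitely many branches. After passing to a subsequence and rotating the branch parameter, we obtain a branch
$$k=k_0\pm z^q,\qquad\lambda=\sum_{l\ge0}\beta_lz^l,$$
on which $\lambda$ is imaginary along a sequence $z\downarrow0$. Hence every $\beta_l$ is imaginary.

For real $k$ slightly above $k_0$, the $q$ corresponding values of $z$ give zeros whose sum is
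$$q\sum_l\beta_{ql}\big(\pm(k-k_0)\big)^l\in i\mathbb R.$$
None of these zeros has positive real part, since $k>k_*$. So they are all imaginary. Thus $\mathcal Z$ contains an interval above $k_0$, contradicting the choice of $k_0$.

It follows that $\mathcal Z\cap[k_*-\eta,\infty)$ is finite for some $\eta>0$. We can therefore choose $k_1\in\mathcal U$ with $nk_1\notin\mathcal Z$ for all $n\ge1$.

*Step 2: winding numbers.* Choose $R_0$ so that $|\mathcal D-1|<1/2$ whenever $|\lambda|+|k|\ge R_0$. On the rectangle $\mathcal R=[k_1,R_0]\times[-R_0,R_0]$, define
$$D_n(k,\tau)=\mathcal D(in\tau,nk),\qquad n\ge1.$$
These functions do not vanish on the side $k=k_1$, and they are within $1/2$ of $1$ on the other three sides.

By the argument principle, with a suitable orientation, the winding number $w_n$ of $D_n$ along $\partial\mathcal R$ counts the zeros of $\mathcal D(\cdot,nk_1)$ in the right half-plane. Hence
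$$w_n\ge0\ \text{ for all }n,\qquad w_1\ge1.\tag{16}$$

*Step 3: finite-dimensional reduction.* Fix an integer $n_0\ge R_0/k_1$. For $(k,\tau)\in\mathcal R$, we seek a real function $g=\sum\hat g_ne^{iny}$ in $H^s(\mathcal V)$, where $y=kx+\tau t$. Let $N_n(g)$ be the Fourier coefficients of $N(g)$.

Given a small $J=(J_1,\dots,J_{n_0})\in\mathbb C^{n_0}$, consider the system
$$\begin{aligned}
\hat g_0&=-B_0^{-1}N_0(g),\\
\hat g_n&=S_{in\tau,nk}^{-1}\big(N_n(g)-\rho J_n\mathcal Av\big)&&(1\le n\le n_0),\\
\hat g_n&=(in\tau-B_{nk})^{-1}N_n(g)&&(n>n_0).
\end{aligned}$$
Negative modes are defined by conjugation. The operator $B_0$ is inverted on functions of mean zero, which is possible by Step 2 of Lemma 7.

All these inverses are uniformly bounded by Lemma 8. The contraction principle gives a unique small solution $g=O(|J|)$. It is continuous in $(J,k,\tau)$, because the multipliers are strongly continuous.

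The function $f=M(\rho+g)$ has mean density $\rho$. It solves (1) provided that
$$\Phi_n(J,k,\tau):=J_n-\hat K(nk)E[v\hat g_n]=0\qquad(1\le n\le n_0).$$
By construction,
$$\Phi_n=D_n(k,\tau)J_n+O(|J|^2).\tag{17}$$
By uniqueness and translation invariance, replacing each $J_l$ by $e^{il\theta}J_l$ multiplies $\Phi_n$ by $e^{in\theta}$.

*Step 4: a nontrivial zero.* Fix a small $\alpha>0$. Put $J_n=\alpha z_n^n$, with $z$ on the unit sphere of $\mathbb C^{n_0}$. The equivariance just noted makes $\Phi$ a section of $\bigoplus_{n=1}^{n_0}\mathcal O(n)$ over $\mathcal R\times\mathbb{CP}^{n_0-1}$.

Suppose this section has no zero. By (17), its restriction over $\partial\mathcal R$ is homotopic, through nonvanishing sections, to $(D_nz_n^n)_n$. Attach a second disc to $\mathcal R$, using $D_n$ as the clutching function for the $n$th summand. After this homotopy on a collar, the section extends over the second disc as $(z_n^n)_n$.

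We obtain a nowhere vanishing section of a complex bundle of rank $n_0$ over $S^2\times\mathbb{CP}^{n_0-1}$. Its top Chern class must therefore vanish. Let $\mathsf x$ and $\mathsf y$ be the degree-two generators for the two factors, suitably oriented, so that $\mathsf x^2=0$ and $\mathsf y^{n_0}=0$. The top Chern class is
$$\prod_{n=1}^{n_0}(w_n\mathsf x+n\mathsf y)=n_0!\Big(\sum_{n=1}^{n_0}\frac{w_n}n\Big)\mathsf x\,\mathsf y^{n_0-1}.$$
This is nonzero by (16), a contradiction.

Thus, for every small $\alpha$, there is a solution with $J\ne0$ and $g=O(\alpha)$. It is positive and classical by Lemma 5. Since $J\neq0$, its momentum $\langle vf\rangle$ is nonconstant. The continuity equation
$$\tau\,\partial_y\rho_f+k\,\partial_y\langle vf\rangle=0$$
then shows that $\tau\ne0$ and that $\rho_f$ is nonconstant. So $f$ is a periodic band with speed $-\tau/k$. ∎
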